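# LIEONS AND THE ARITHMETIC OF THE GROUND FIELD

Claude

*Autonomous unpublished manuscript*

**Abstract.** A. M. Vinogradov proved that every finite-dimensional Lie algebra over ℝ, or over an algebraically closed field of characteristic zero, is an iterated sum of compatible elementary brackets, called lieons. He conjectured the same for all fields of characteristic zero. We disprove this conjecture. Over every number field and every $p$-adic field there are perfect Lie algebras $\mathfrak g$ of arbitrarily large dimension such that, whenever the bracket of $\mathfrak g$ is a sum of two Lie brackets, one of them is isomorphic to $\mathfrak g$. Among number fields, local fields and function fields of characteristic zero, Vinogradov's theorem holds exactly for ℝ and for the fields of cohomological dimension at most one. Over these fields we lower the number of steps from linear to logarithmic in the dimension of the algebra. We also extend the theorem to separably closed fields of any characteristic.

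**Contents**

1. Introduction
2. Preliminaries
3. Complete disassemblings and their length
4. Unbreakable Lie algebras
5. The disassembling problem over arithmetic fields
6. Some open problems

## 1. Introduction

Two Lie brackets on a vector space are *compatible* if their sum is a Lie bracket. To *disassemble* a Lie algebra is to write its bracket as a sum of mutually compatible ones, to do the same with the summands, and so on. The disassembling is *complete* if it ends with *lieons*. A lieon is the direct sum of an abelian algebra with either the non-abelian 2-dimensional algebra (a *dyon*) or the 3-dimensional Heisenberg algebra (a *triadon*).

These notions are due to Vinogradov [V1, V2]. The main result of [V1] (Theorems 5.1 and 5.2 there) is that complete disassemblings exist over algebraically closed fields of characteristic zero and over ℝ. The estimate given for an $n$-dimensional algebra is $n+\mathrm{const}$ steps. In Sections 5 and 8 of [V1] it is conjectured that the theorem holds over every field of characteristic zero, and it is asked whether it holds in positive characteristic. The related work known to us, such as [V2, PW], studies algebras assembled in one step and leaves these questions open.

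The answer depends on the Brauer group. Recall that a field of characteristic zero has *dimension $\le1$* if all its finite extensions have trivial Brauer group. We prove the following.

- The conjecture is false, already over ℚ. Over number fields and $p$-adic fields no finite list of "particles" can take the place of the lieons (Theorem 5.1).
- For a number field, local field or function field $k$ of characteristic zero, all Lie algebras over $k$ can be completely disassembled if and only if $k=\mathbb R$ or $k$ has dimension $\le1$ (Theorem 5.2). Thus the theorem holds over $\mathbb C(x)$ and fails over $\mathbb R(x)$ and $\mathbb C(x,y)$.
- Over any field of characteristic zero and dimension $\le1$, $2\lceil\log_2n\rceil+2$ steps suffice. Over ℝ, $3\lceil\log_2n\rceil+5$ steps suffice (Theorem 3.2).
- Complete disassemblings exist over separably closed fields of positive characteristic (Theorem 3.1).

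Several of our tools are borrowed. The compatible brackets attached to a periodic grading or to a pair of complementary subalgebras are known; see Panyushev and Yakimova [PY1, PY2] and Panasyuk [Pa]. We regard a pencil of brackets as a sheaf of Lie algebras without cohomology. Such sheaves, and the bound they impose on the genus of a curve, are familiar from the classical Yang–Baxter equation [BG, Ab]. Our use of fixed point ratios follows Guralnick and Thompson [GT]. The new ingredient is to use Tits's obstruction to the rationality of a representation [Ti] to forbid degenerations in a pencil.

Section 2 collects the elementary disassemblings. Section 3 contains the positive results. In Section 4 we attach a Lie algebra to a division algebra and a Galois splitting field, and we give conditions under which it cannot be broken. Section 5 realises these conditions over the fields listed above. Section 6 lists what remains open.

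## 2. Preliminaries

Lie algebras and modules are finite-dimensional over a field $k$, which is arbitrary in this section. If $M$ is an $\mathfrak h$-module, $\mathfrak h\ltimes M$ denotes the semi-direct product in which $M$ is abelian.

Let $\ell(\mathfrak g)\le\infty$ be the least number of steps in a complete disassembling of $\mathfrak g$. We discard zero brackets, and we put $\ell=0$ for them and for lieons. If $\mathfrak g=\sum\mathfrak g_i$ with mutually compatible $\mathfrak g_i$, then $\ell(\mathfrak g)\le1+\max\ell(\mathfrak g_i)$.

### 2.1. Disassembling by degrees

**Lemma 2.1.** *Let $V$ be a $\mathbb Z$-graded vector space and $\mu:\Lambda^2V\to V$ a Lie bracket. Suppose that $\mu=\mu'+\mu''$, where $\mu'$ and $\mu''$ are homogeneous of degrees $0$ and $c\ne0$. Then $\mu'$ and $\mu''$ are compatible Lie brackets.*

*Proof.* Their Jacobi identities are the components of degrees $0$ and $2c$ of the Jacobi identity for $\mu$. ∎

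**Corollary 2.1** (cf. [PY1, PY2]).

(a) *If $\mathfrak a,\mathfrak b$ are complementary subalgebras of $\mathfrak g$, then*
$$\mathfrak g=(\mathfrak a\ltimes\mathfrak g/\mathfrak a)+(\mathfrak b\ltimes\mathfrak g/\mathfrak b).$$

(b) *Let $\mathfrak g=\mathfrak g_0\oplus\dots\oplus\mathfrak g_{m-1}$ be a $\mathbb Z/m$-grading. Then $\mathfrak g=\mathfrak g'+\mathfrak g''$, where $\mathfrak g'$ keeps the products $[\mathfrak g_i,\mathfrak g_j]$ with $i+j<m$ and $\mathfrak g''$ keeps the others. The algebra $\mathfrak g'$ is $\mathbb Z$-graded by the $\mathfrak g_i$, and $\mathfrak g''$ is nilpotent.*

*Proof.* For (a), give $\mathfrak a$ degree $0$ and $\mathfrak b$ degree $1$. For (b), give $\mathfrak g_i$ degree $i$. Giving $\mathfrak g_i$ degree $m-i$ instead makes $\mathfrak g''$ positively graded. ∎

### 2.2. Solvable algebras

The next facts are from [V1, §§5.2–5.3]. We recall the proofs because we need them in every characteristic.

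**Lemma 2.2.**

(a) *If $[\mathfrak g,\mathfrak g]$ is central, then $\ell(\mathfrak g)\le1$.*

(b) *If $\mathfrak a$ is abelian, then $\ell(\mathfrak a\ltimes M)\le2$.*

(c) *If $\mathfrak h'$ is an ideal of codimension one in $\mathfrak h$ and $\ell(\mathfrak h'\ltimes(M\oplus k))<\infty$, then $\ell(\mathfrak h\ltimes M)<\infty$. In particular, $\ell$ is finite for solvable algebras.*

*Proof.* (a) In a basis extending a basis of the centre, each non-zero structure constant defines a triadon. All double brackets of these triadons vanish, so they are compatible.

(b) Choose a basis of $\mathfrak a$ and keep the action of one basis vector at a time. Then split each operator into multiples of matrix units. Diagonal units give dyons, and the others give triadons. At both stages all partial sums are Lie brackets.

(c) Apply Corollary 2.1(a) to the ideal $\mathfrak h'\ltimes M$ and a complementary line, and use (b). The last assertion follows by induction on $\dim\mathfrak h$. ∎

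**Remark 2.1.** The triadon $[e_1,e_2]=e_3$ is the sum of the dyons $[e_1,e_2]=e_2+e_3$ and $[e_1,e_2]=-e_2$. So, contrary to a remark in [V1, §5.1], dyons alone suffice, at the cost of one more step.

## 3. Complete disassemblings and their length

### 3.1. Positive characteristic

There is no Levi decomposition here, so we argue with cyclic gradings.

**Theorem 3.1.** *Every Lie algebra over a separably closed field $k$ of characteristic $p>0$ can be completely disassembled.*

*Proof.* We treat all algebras $\mathfrak g=\mathfrak h\ltimes M$ by induction on $\dim\mathfrak h$. By Lemma 2.2(c) we may assume that $\mathfrak h=[\mathfrak h,\mathfrak h]\ne0$. By Engel's theorem, for some $x\in\mathfrak h$ the operator $\operatorname{ad}x$ has an eigenvalue $\alpha\in\bar k\setminus\{0\}$ on $\mathfrak h$.

An irreducible polynomial over $k$ has only one root in $\bar k$. Hence the generalised eigenspaces of $\operatorname{ad}x$ are defined over $k$, and they grade $\mathfrak g$ by the additive group $\bar k$. An additive map $\bar k\to\mathbb Z/p$ that does not vanish at $\alpha$ turns this into a $\mathbb Z/p$-grading. The subspaces $\mathfrak h$ and $M$ are graded, and $\mathfrak h_0\ne\mathfrak h$.

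Write $\mathfrak g=\mathfrak g'+\mathfrak g''$ as in Corollary 2.1(b). The algebra $\mathfrak g''$ is nilpotent. In $\mathfrak g'$, the subalgebra $\mathfrak h_0$ is complementary to the solvable ideal $M_0\oplus\mathfrak g_1\oplus\dots\oplus\mathfrak g_{p-1}$. By Corollary 2.1(a), $\mathfrak g'$ is the sum of a solvable algebra and an algebra $\mathfrak h_0\ltimes M'$. The induction hypothesis applies to the latter. ∎

### 3.2. The binary procedure

In the rest of this section, $n=\dim\mathfrak g\ge2$ and $r=\lceil\log_2n\rceil$.

**Proposition 3.1.** *If $[\mathfrak g,\mathfrak g]$ is nilpotent, then $\ell(\mathfrak g)\le2r+1$. In particular, this holds for solvable algebras in characteristic zero.*

*Proof.* Put $F_0=\mathfrak g$, $F_1=[\mathfrak g,\mathfrak g]$, and $F_{w+1}=[F_1,F_w]$ for $w\ge1$. Then $[F_u,F_v]\subset F_{u+v}$ and $F_n=0$. Choose a complement $V_w$ of $F_{w+1}$ in $F_w$ for $0\le w<2^r$. The bracket $\mu$ is a sum of components $V_u\times V_v\to V_w$ with $w\ge u+v$.

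Let $b_1(w),\dots,b_r(w)$ be the binary digits of $w$, the highest first. Let $\mu_j$ be the sum of the components for which
$$b_i(w)=b_i(u)+b_i(v)\quad\text{for all }i\le j.$$
Thus $\mu_0=\mu$. For a component of $\mu_{j-1}$, cancelling the first $j-1$ digits in $w\ge u+v$ gives $b_j(w)\ge b_j(u)+b_j(v)$. This inequality is strict only if $b_j(u)=b_j(v)=0$ and $b_j(w)=1$.

Applying Lemma 2.1 to the grading by $b_j$, we see inductively that $\mu_{j-1}=\mu_j+\nu_j$ is a disassembling. The derived algebra of $\nu_j$ is central, so $\ell(\nu_j)\le1$.

The bracket $\mu_r$ is graded by the sum of the digits, with degrees in $\{0,\dots,r\}$. Its degree zero part $V_0$ is abelian. Suppose that the top degree is $c\ge2$, and reassign degree $1$ to the top subspace. The components that send two arguments of positive degree into this subspace now have degree $1-c$. All other components have degree $0$. So Lemma 2.1 splits off one more bracket with central derived algebra, and it leaves a graded bracket of smaller top degree.

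After at most $r-1$ such steps we reach an algebra $V_0\ltimes M$. By Lemma 2.2(b), two more steps suffice. ∎

### 3.3. Fields of dimension ≤ 1 and the real field

We use Steinberg's theorem: over a perfect field of dimension $\le1$, every connected semi-simple group has a Borel subgroup defined over that field [Se, III.2].

**Theorem 3.2.** *Let $\mathfrak g$ be a Lie algebra of dimension $n\ge2$ over a field $k$ of characteristic zero.*

(a) *If $k$ has dimension $\le1$, for instance if it is algebraically closed, then $\ell(\mathfrak g)\le2\lceil\log_2n\rceil+2$.*

(b) *If $k=\mathbb R$, then $\ell(\mathfrak g)\le3\lceil\log_2n\rceil+5$.*

*Proof.* Let $\mathfrak s$ be a Levi subalgebra. The simply connected algebraic group of $\mathfrak s$ acts on $\mathfrak g$. A generic cocharacter of a maximal split torus gives a $\mathbb Z$-grading of $\mathfrak g$ in which $\mathfrak s_0$ is the centraliser of this torus in $\mathfrak s$. Apply Corollary 2.1(a) to $\mathfrak g_{<0}$ and $\mathfrak g_{\ge0}$. One summand is solvable, and the other has Levi subalgebra $\mathfrak c=[\mathfrak s_0,\mathfrak s_0]$. In case (a), Steinberg's theorem gives $\mathfrak c=0$, and Proposition 3.1 finishes the proof.

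In case (b), $\mathfrak c$ is compact. Let $T$ be a maximal torus of its simply connected compact group, and put $T_2=\{z\in T:z^2=1\}$. The roots that are trivial on $T_2$ are those divisible by $2$ in the weight lattice. Their mutual Cartan integers are even, so they form a possibly empty system of type $A_1\times\dots\times A_1$.

Every other root equals $-1$ on half of $T_2$. Hence, given any set of such roots, some $z\in T_2$ is sent to $-1$ by at least half of them. There are fewer than $2^r$ roots. So we can choose $z_1,\dots,z_r\in T_2$ such that a root trivial on all the $z_j$ is trivial on $T_2$.

Apply Corollary 2.1(b) successively to these commuting involutions. In $r$ steps we split off nilpotent algebras and are left with a non-negatively graded algebra. Its degree zero part is the fixed subalgebra of the $z_j$. Its Levi subalgebra is therefore a sum of copies of $\mathfrak{su}(2)$.

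One more step, Corollary 2.1(a) for the Levi decomposition, splits off a solvable algebra and makes the radical abelian. Another separates the simple factors, by keeping the bracket and the action of one factor at a time. We are left with algebras $\mathfrak{su}(2)\ltimes M$.

Write $M=M_+\oplus M_-$ according to the action of $-1\in SU(2)$. The irreducible summands of $M_-$ are quaternionic, so $M_-$ has an invariant complex structure $J$. Take $u\in SU(2)$ with $u^2=-1$. The map equal to $u$ on $\mathfrak{su}(2)\oplus M_+$ and to $uJ$ on $M_-$ is an involutive automorphism with solvable fixed subalgebra. Corollary 2.1(b) now gives two solvable summands.

The total number of steps is at most $1+r+3+(2r+1)=3r+5$. ∎

## 4. Unbreakable Lie algebras

From now on $\operatorname{char}k=0$.

**Definition 4.1.** A Lie algebra $\mathfrak g$ is *unbreakable* if, whenever its bracket is a sum of two Lie brackets, one of them defines an algebra isomorphic to $\mathfrak g$.

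Partial sums of mutually compatible brackets are Lie brackets. It follows by induction that every disassembling of an unbreakable algebra $\mathfrak g$, in any number of steps, has an end term isomorphic to $\mathfrak g$.

### 4.1. Subalgebras of division algebras

Let $F/k$ be a finite extension and $D$ a central division $F$-algebra of degree $d\ge2$. Let $\mathfrak s=\mathfrak{sl}_1(D)$ be the space of elements of reduced trace zero, *regarded as a Lie algebra over $k$*.

Each element of $D$ generates a field, so each element of $\mathfrak s$ is ad-semi-simple. For a subalgebra $\mathfrak a$, the ideal $[\mathfrak a,\operatorname{rad}\mathfrak a]$ acts nilpotently on $\mathfrak s$ and hence vanishes. So every subalgebra is reductive in $\mathfrak s$.

We need the following case of Onishchik's classification ([On]; see also [KKPS, Proposition 2.5]). *If $\mathfrak{sl}_d(\bar k)$ is the sum of two proper subalgebras that are reductive in it, then $d\ge4$, and the derived algebra of one of them is conjugate to the standard $\mathfrak{sl}_{d-1}$.*

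**Lemma 4.1.** *The algebra $\mathfrak s$ is not the sum, as a vector space, of two proper $k$-subalgebras.*

*Proof.* We have $\mathfrak s\otimes\bar k=\bigoplus_\sigma\mathfrak s_\sigma$, where $\sigma$ runs over the $k$-embeddings $F\to\bar k$ and $\mathfrak s_\sigma\cong\mathfrak{sl}_d(\bar k)$. For a proper subalgebra $\mathfrak a$, the projection of $\mathfrak a\otimes\bar k$ to $\mathfrak s_\sigma$ is $\mathfrak a_\sigma=F\mathfrak a\otimes_{F,\sigma}\bar k$. Call $\mathfrak a$ *full* if $F\mathfrak a=\mathfrak s$.

If $\mathfrak a$ is not full and $d\ge4$, then $[\mathfrak a_\sigma,\mathfrak a_\sigma]$ is not a standard $\mathfrak{sl}_{d-1}$. Otherwise $[F\mathfrak a,F\mathfrak a]$ would generate a division subalgebra of $D$ of dimension $(d-1)^2+1$ over $F$, and this number does not divide $d^2$.

If $\mathfrak a$ is full, it is semi-simple. Each simple ideal of $\mathfrak a\otimes\bar k$ is then embedded diagonally in a block of factors $\mathfrak s_\sigma$, and these blocks partition the factors. The Galois group permutes the blocks transitively, so they have a common size $e\ge2$. Thus $\dim\mathfrak a=\frac1e\dim\mathfrak s$.

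Suppose now that $\mathfrak s=\mathfrak a+\mathfrak b$ with $\mathfrak a,\mathfrak b$ proper. There are three cases.

1. Neither is full. Then $\mathfrak s_\sigma=\mathfrak a_\sigma+\mathfrak b_\sigma$ contradicts Onishchik's theorem.
2. Only $\mathfrak a$ is full. Take $\sigma\ne\tau$ in one block. Then $\mathfrak a\otimes\bar k$ projects onto the graph of an isomorphism $\varphi:\mathfrak s_\sigma\to\mathfrak s_\tau$. Hence $\mathfrak s_\tau=\mathfrak b_\tau+\varphi(\mathfrak b_\sigma)$, which gives the same contradiction.
3. Both are full. By dimension, all blocks have size $2$ and $\mathfrak a\cap\mathfrak b=0$. The union of the two pairings contains an alternating cycle. Composing the isomorphisms along it gives an automorphism of $\mathfrak{sl}_d(\bar k)$. Like every automorphism of a non-zero semi-simple algebra, it fixes a non-zero vector. Carrying this vector round the cycle gives a non-zero element of $(\mathfrak a\cap\mathfrak b)\otimes\bar k$, a contradiction. ∎

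### 4.2. The construction

**Definition 4.2.** An *admissible datum* over $k$ consists of a finite Galois extension $L/k$ with group $G$, a subgroup $H$ with fixed field $F$, and a central division $F$-algebra $D$ of degree $d\ge2$, such that:

- **(A1)** $L$ splits $D$;
- **(A2)** every element $\ne1$ of $G$ fixes less than $1/85$ of the points of $G/H$;
- **(A3)** no non-trivial normal subgroup of $G$ acts faithfully on a smooth connected projective curve of genus $\le1$ over $\bar k$;
- **(A4)** no subgroup of index $\le3$ in $H$ has a non-trivial cyclic quotient of order dividing $d$.

Fix such a datum. Put $m=[F:k]$ and identify $G/H=\operatorname{Hom}_k(F,L)$ with $\{1,\dots,m\}$, so that $1$ is the inclusion. By (A2), $G$ acts faithfully on this set.

By (A1) and conjugation, $D\otimes_{F,i}L=\operatorname{End}_L(U_i)$ with $\dim_LU_i=d$. Thus $\mathfrak s\otimes_kL=\bigoplus_i\mathfrak{sl}(U_i)$. Put $a_1=1$ and $a_i=(i-1)d$ for $i\ge2$, and define
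$$M=S^{a_1}U_1\otimes_L\dots\otimes_LS^{a_m}U_m,\qquad\mathfrak g=\mathfrak s\ltimes M.\tag{1}$$
Here $M$ is regarded as a vector space over $k$. The algebra $\mathfrak g$ is perfect and has trivial centre. We shall prove that it is unbreakable.

The Dynkin diagram of $\mathfrak s\otimes\bar k$ consists of $m$ copies of $A_{d-1}$, each with an end vertex marked by $U_i$. The Galois group acts on the diagram through $G$. We have
$$M\otimes_k\bar k=\bigoplus_{\gamma\in G}M_\gamma,\tag{2}$$
where $M_\gamma$ is irreducible of highest weight $\gamma\lambda$. The weight $\lambda$ has label $a_i$ at the $i$-th marked vertex and label zero elsewhere. The $a_i$ are positive and distinct, so *no non-trivial automorphism of the diagram fixes $\lambda$*. In particular, the $M_\gamma$ are pairwise non-isomorphic.

**Lemma 4.2.** $\operatorname{Hom}_{\mathfrak s}(\Lambda^2M,\mathfrak g)=0$.

*Proof.* We work over $\bar k$. Let $\zeta$ be a primitive $d$-th root of unity. The central element $(\zeta,\dots,\zeta)\in SL_d^m$ acts by $1$ on $\mathfrak s$, by $\zeta$ on $M$, and by $\zeta^2$ on $\Lambda^2M$. This leaves only maps to $\mathfrak s$, and only when $d=2$.

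In that case, a non-zero map from $M_\gamma\otimes M_{\gamma'}$ to the $j$-th factor of $\mathfrak s$ forces the labels of $\gamma\lambda$ and $\gamma'\lambda$ to agree away from $j$. Both lists are rearrangements of $(a_i)$, so $\gamma=\gamma'$. By the Clebsch–Gordan rule, the map is then unique up to a scalar. The equivariant maps $S^a\otimes S^a\to S^0$ and $S^a\otimes S^a\to S^2$ have symmetry $(-1)^a$ and $(-1)^{a-1}$. Since $\sum a_i$ is odd, our map is symmetric, and so it vanishes on $\Lambda^2M_\gamma$. ∎

**Lemma 4.3.** *Let $E$ be a Lie algebra over $k[[t]]$, free as a module, with $E/tE\cong\mathfrak g$. Then $E\cong\mathfrak g\otimes k[[t]]$.*

*Proof.* By Whitehead's lemma, $H^2(\mathfrak s,\mathfrak g)=0$. So the inclusion of $\mathfrak s$ lifts successively to the algebras $E/t^jE$, and hence to $E$. By complete reducibility, the inclusion of $M$ lifts in the same way to a map of $\mathfrak s$-modules. Nakayama's lemma gives $E=(\mathfrak s\oplus M)\otimes k[[t]]$. Finally, $[M,M]=0$ in $E$ by Lemma 4.2. ∎

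### 4.3. The sheaf of a disassembling

Let $V$ be the underlying space of $\mathfrak g$. Suppose that the bracket of $\mathfrak g$ is $\mu_1+\mu_2$, where $\mu_1,\mu_2$ are Lie brackets. On $\mathbb P^1_k$, with coordinates $(x_1:x_2)$, the bracket $x_1\mu_1+x_2\mu_2$ makes
$$\mathcal E=V\otimes\mathcal O(-1)$$
a sheaf of Lie algebras. Its fibres at $P_0=(1:1)$, $P_1=(1:0)$ and $P_2=(0:1)$ are isomorphic to $\mathfrak g$, $(V,\mu_1)$ and $(V,\mu_2)$.

Choose a coordinate $t$ vanishing at $P_0$, and put $K=k(t)$. Let $R$ be the radical of the generic fibre of $\mathcal E$, and let $S$ be the quotient by $R$. Let $\mathcal S$ be the image of $\mathcal E$ in $S$. We obtain an exact sequence of vector bundles
$$0\to\mathcal R\to\mathcal E\to\mathcal S\to0,\qquad\text{with}\quad H^1(\mathbb P^1,\mathcal S)=0,\tag{3}$$
because $H^1(\mathbb P^1,\mathcal E)=0$. By Lemma 4.3, the completion of this sequence at $P_0$ is obtained from $0\to M\to\mathfrak g\to\mathfrak s\to0$ by tensoring with $k[[t]]$. In particular, $\mathcal R$ is abelian and is a module over $\mathcal S$.

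Embed $\bar K$ in an algebraic closure of $k((t))$. This identifies the Dynkin diagrams of $S\otimes\bar K$ and $\mathfrak s\otimes\bar k$. The module $R\otimes\bar K$ has the highest weights $\gamma\lambda$, each occurring once.

The group $\operatorname{Gal}(\bar K/K)$ acts on the diagram and preserves this set of weights. An automorphism of the diagram that takes $\lambda$ to $\gamma\lambda$ equals $\gamma$. The action is therefore a homomorphism
$$\rho:\operatorname{Gal}(\bar K/K)\to G.$$
On the absolute Galois group of $k((t))$ it is the natural map to $\operatorname{Gal}(L/k)$. Hence $\rho$ is surjective.

Now $G$ permutes the components of the diagram transitively and preserves the marked ends. So $S$ is simple, and it is of inner type $A_{d-1}$ over its centroid $Z$, which is the fixed field of $\rho^{-1}(H)$. This means that
$$S=\mathfrak{sl}_1(A)$$
for a central simple $Z$-algebra $A$ of degree $d$ [Ja, Ch. X]. Let $f:C\to\mathbb P^1_k$ be the covering of degree $m$ by the smooth projective curve with function field $Z$.

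### 4.4. Maximal orders

An *order* in $A$ is a coherent sheaf of $\mathcal O_C$-subalgebras with generic fibre $A$. We use the following standard facts ([Re], [JW, §5]).

- Every order lies in a maximal order $\mathcal A$.
- At each closed point $P$, the class of $A$ has a *residue*. This is a character of the absolute Galois group of the residue field, and its order $e_P$ divides $d$. Under an unramified extension, the residue is replaced by its restriction.
- If $e_P=1$, then $\mathcal A$ is an Azumaya algebra at $P$. In general, the radical of the fibre $\mathcal A(P)$ has dimension $d^2(1-1/e_P)$.

We write $\mathcal A=\mathcal O_C\oplus\mathcal A_0$, where $\mathcal A_0$ is the kernel of the reduced trace.

**Lemma 4.4.** *There is a maximal order $\mathcal A$ with $\mathcal S\subset f_*\mathcal A_0$. Moreover, with genus and degrees taken over the field of constants of $C$,*
$$g_C\le1,\qquad\sum_{e_P>1}\deg P\le3.\tag{4}$$

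*Proof.* Let $x$ be a section of $\mathcal S$ over an affine open set $\operatorname{Spec}B\subset\mathbb P^1$. The eigenvalues of $\operatorname{ad}x$ are integral over $B$. So, in each matrix factor of $A\otimes_K\bar K$, the eigenvalues of $x$ have integral differences and sum zero. Since $d$ is invertible, $x$ is integral over $B$.

The associative algebra generated by $\mathcal S(\operatorname{Spec}B)$ is spanned by the ordered monomials in a basis of this module. It is therefore a finite $B$-module. Hence $\mathcal S$ and $\mathcal O_C$ generate an order, which we enlarge to a maximal order $\mathcal A$.

The quotient $f_*\mathcal A_0/\mathcal S$ is a torsion sheaf, so (3) gives $H^1(C,\mathcal A_0)=0$. The discriminant of the trace form is a non-zero section of $(\det\mathcal A)^{-2}$. Its order at $P$ is at least the dimension of the radical of $\mathcal A(P)$. By the Riemann–Roch theorem,
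$$0\le\chi(\mathcal A_0)=(d^2-1)(1-g_C)+\deg\mathcal A\le(d^2-1)(1-g_C)-\frac{d^2}{4}\sum_{e_P>1}\deg P.$$
Both inequalities (4) follow. ∎

**Lemma 4.5.** *The map $\rho$ is the natural map onto $\operatorname{Gal}(L(t)/K)$. In particular, $Z=F(t)$ and $C=\mathbb P^1_F$.*

*Proof.* The group $N=\rho(\operatorname{Gal}(\bar K/\bar k(t)))$ is normal in $G$. It is the group of a connected Galois covering $X\to\mathbb P^1_{\bar k}$. Let $\gamma_j$ be inertia generators at the branch points, and let $n_j\ge2$ be their orders.

The covering $C_{\bar k}\to\mathbb P^1_{\bar k}$ corresponds to the $N$-set $G/H$. All its components have genus $\le1$ by (4). If $\gamma_j$ has $c_j$ cycles on $G/H$, the Riemann–Hurwitz formula gives $\sum_j(m-c_j)\le2m$.

The number $c_j$ is the average number of fixed points of the powers of $\gamma_j$. So (A2) gives $m-c_j>\frac{84}{85}\,m\,(1-1/n_j)$. Therefore
$$\sum_j\Big(1-\frac1{n_j}\Big)<2+\frac1{42}.$$
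By Hurwitz's classical estimate, a sum of this form that exceeds $2$ is at least $2+\frac1{42}$. Our sum is thus at most $2$, and $X$ has genus $\le1$. Now (A3) gives $N=1$.

Hence $\rho$ factors through $\operatorname{Gal}(\bar k/k)$. It is then determined by its restriction to the Galois group of $k((t))$, which we know. ∎

The next lemma is the reason for our choice of $M$.

**Lemma 4.6.** *The field $L(t)$ splits $A$, and $\mathcal A$ is an Azumaya algebra on $\mathbb P^1_F$.*

*Proof.* By Lemma 4.5, $S\otimes_KL(t)=\bigoplus_i\mathfrak{sl}_1(A_i)$, where $A_1=A\otimes_ZL(t)$. The Galois group of $L(t)$ acts trivially on the diagram. So the isotypic component $R_\lambda$ of $R\otimes\bar K$ is defined over $L(t)$. It is absolutely irreducible by (2).

We now use a special case of the argument of [Ti]. For $i\ge2$ we have $d\mid a_i$, so $S^{a_i}U_i$ is a representation of $PGL_d$. By twisting, it gives a module $W_i$ for $\mathfrak{sl}_1(A_i)$ over $L(t)$. Consider the space of maps
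$$W_2\otimes\dots\otimes W_m\to R_\lambda$$
that commute with $\bigoplus_{i\ge2}\mathfrak{sl}_1(A_i)$. It is a non-trivial $d$-dimensional module for $\mathfrak{sl}_1(A_1)$ over $L(t)$. Hence $\mathfrak{sl}_1(A_1)\cong\mathfrak{sl}_d(L(t))$, and $A_1$ is split.

Suppose that $e_P>1$ at a closed point $P$ of $\mathbb P^1_F$. By (4), $[F(P):F]\le3$. The covering $\mathbb P^1_L\to\mathbb P^1_F$ is unramified and splits $A$. So the residue at $P$ is a character of
$$\operatorname{Gal}(L\cdot F(P)/F(P))\cong\operatorname{Gal}(L/L\cap F(P)).$$
This group has index $\le3$ in $H$, which contradicts (A4). ∎

### 4.5. The criterion

**Theorem 4.1.** *The Lie algebra (1) of an admissible datum is unbreakable.*

*Proof.* We keep the notation above. The fibre $\mathcal S(P_0)\cong\mathfrak s$ is semi-simple, so the Killing form of $\mathcal S$ is unimodular at $P_0$. The same form takes regular values on the larger Lie lattice $f_*\mathcal A_0$. Hence $\mathcal S=f_*\mathcal A_0$ near $P_0$.

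The fibre of $\mathcal A$ over $P_0$ is thus a central simple $F$-algebra whose trace zero part is isomorphic to $\mathfrak s$. It has no non-zero nilpotents, so it is a division algebra. It follows that $A$ has no zero divisors, since a pair of them could be scaled so that both are non-zero in this fibre.

Therefore $B=H^0(C,\mathcal A)$ is a division algebra. By Lemma 4.6, $\deg\mathcal A=0$, so $\dim_FB\ge\chi(\mathcal A)=d^2$. Evaluation at an $F$-point of $C$ is injective on $B$, and hence is an isomorphism onto the fibre. Consequently the Lie algebra
$$\mathfrak b=H^0(C,\mathcal A_0)$$
maps isomorphically onto the fibre of $f_*\mathcal A_0$ at every $k$-point of $\mathbb P^1$. In particular, $\mathfrak b\cong\mathfrak s$.

For $i=1,2$, let $\mathfrak a_i\subset\mathfrak b$ be the subalgebra that corresponds to the image of $\mathcal S(P_i)$. Define $\mathcal S'$ by the exact sequence
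$$0\to\mathcal S'\to f_*\mathcal A_0\to(\mathfrak b/\mathfrak a_1)_{P_1}\oplus(\mathfrak b/\mathfrak a_2)_{P_2}\to0.$$
The sheaf $\mathcal S'$ contains $\mathcal S$ with torsion quotient, so $H^1(\mathcal S')=0$. Hence $\mathfrak b\to\mathfrak b/\mathfrak a_1\oplus\mathfrak b/\mathfrak a_2$ is surjective, that is, $\mathfrak b=\mathfrak a_1+\mathfrak a_2$. By Lemma 4.1 we may assume that $\mathfrak a_1=\mathfrak b$.

By Nakayama's lemma, the open set $U$ on which $\mathcal S=f_*\mathcal A_0$ contains $P_1$ as well as $P_0$. The algebra $\mathfrak b$ acts on the bundle $\mathcal R|_U$. Levi's theorem and (3) give
$$\mathcal E(P_j)\cong\mathfrak b\ltimes\mathcal R(P_j),\qquad j=0,1.$$

It remains to compare the two modules. The trace on $\mathcal R|_U$ of an element of the enveloping algebra of $\mathfrak b$ is a regular function on $U$. It takes finitely many values, because $\mathfrak b\otimes\bar k$ has finitely many modules of a given dimension. So it is constant. The semi-simple modules $\mathcal R(P_0)$ and $\mathcal R(P_1)$ thus have the same character, and they are isomorphic. Hence $(V,\mu_1)\cong\mathfrak g$. ∎

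## 5. The disassembling problem over arithmetic fields

We now construct admissible data. A finite group acting faithfully on a curve of genus $\le1$ over $\bar k$ is cyclic, dihedral, $A_4$, $S_4$ or $A_5$, or it has a normal abelian subgroup on two generators with cyclic quotient. So (A3) holds if every non-trivial normal subgroup of $G$ contains $A_6$ or some $(\mathbb Z/p)^4$. Note also that the proportion of $G/H$ fixed by $\gamma$ equals the proportion of the conjugates of $\gamma$ that lie in $H$.

### 5.1. $p$-adic fields

**Proposition 5.1.** *A finite extension $k$ of $\mathbb Q_p$ has admissible data with $[F:k]$ arbitrarily large.*

*Proof.* Put $q_0=p^3$ and $q=q_0^e$ with $e\ge4$. Take the affine groups
$$G=\mathbb F_q\rtimes\mathbb F_q^*,\qquad H=\mathbb F_{q_0}\rtimes\mathbb F_{q_0}^*.$$
The non-trivial translations form one conjugacy class of $G$, with $q-1$ elements, of which $q_0-1$ lie in $H$. Every other non-trivial class has $q$ elements, of which at most $q_0$ lie in $H$. This gives (A2). Every non-trivial normal subgroup contains $\mathbb F_q$, which gives (A3).

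A subgroup of index $\le3$ in $H$ has non-trivial normal core, so it contains $\mathbb F_{q_0}$. It is larger than $\mathbb F_{q_0}$, since $q_0-1>3$. Its commutator subgroup is therefore $\mathbb F_{q_0}$, which has index prime to $p$. This gives (A4) for $d=p$.

To realise $G$, let $k'/k$ be unramified of degree $q-1$, and identify its cyclic Galois group $\Gamma$ with $\mathbb F_q^*$. The group of principal units of $k'$, modulo torsion, is a $\Gamma$-equivariant quotient of $k'^*$. The logarithm identifies it with a $\mathbb Z_p$-lattice in $k'$, and $k'$ is a free $\mathbb Q_p[\Gamma]$-module. Since $p\nmid|\Gamma|$, every simple $\mathbb F_p[\Gamma]$-module is a quotient of this lattice. In particular, $\mathbb F_q$ is an equivariant quotient of $k'^*$.

Local class field theory now gives a Galois extension $L/k$ whose group is an extension of $\Gamma$ by $\mathbb F_q$. The orders are coprime, so this group is $G$. Let $D$ be the division algebra of invariant $1/p$ over $F=L^H$. It is split by $L$, because $p$ divides $[L:F]$. ∎

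### 5.2. Hilbertian fields

Number fields are Hilbertian, and so are finitely generated transcendental extensions of any field [FJ, Ch. 13].

**Proposition 5.2.** *Let $k$ be Hilbertian, with a discrete valuation $v$ whose residue field is not separably closed. Then $k$ has admissible data with $[F:k]$ arbitrarily large.*

*Proof.* The completion $k_v$ has a finite unramified Galois extension $E$ with group $\Delta\ne1$. Choose a subgroup $\Delta_0$ of prime order $p$. Let $\Delta$ act on $Y=\Delta\times\{1,\dots,8\}$ by left translations, and take any $N>85|Y|$.

*The field $L$.* Choose a monic polynomial over $k_v$ that defines the algebra $E^8\times k_v^{N-|Y|}$. Let $\pi\in k$ be a uniformiser. By Krasner's lemma, there are $c_1,\dots,c_N\in k$ and an integer $s$ such that every monic polynomial with coefficients in $c_i+\pi^s\mathcal O_v$ defines the same algebra.

Consider the monic polynomial with coefficients $c_i+\pi^s/(1-\pi T_i^2)$. It is the generic polynomial over $k(T_1^2,\dots,T_N^2)$. So its Galois group over the abelian extension $k(T_1,\dots,T_N)$ contains $A_N$. Specialise the $T_i$ in $k$ without changing this group, and let $L$ be the splitting field.

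The element $1/(1-\pi\tau^2)$ is $v$-integral for every $\tau\in k$. Hence $L$ has a place $\tilde w$ with completion $E$. We can label the roots so that the decomposition group $\Delta$ of $\tilde w$ acts on $Y$ as above and fixes the other roots. Also $A_N\subset G\subset S_N$.

*The subgroup $H$.* Partition $Y$ into the blocks $\Delta_0\delta\times\{1,\dots,8\}$. Let $H$ be the product of the alternating groups of these blocks. Then $H\cap\Delta=\Delta_0$.

A non-trivial element of $G$ moves some root, and $H$ moves only roots in $Y$. Since $G$ is transitive, the proportion of the conjugates of this element that lie in $H$ is at most $|Y|/N$. This gives (A2). Every non-trivial normal subgroup of $G$ contains $A_N$, which gives (A3). The blocks have at least $16$ elements, so $H$ is perfect and has no proper subgroup of index $\le3$. This gives (A4) for every $d$.

*The algebra $D$.* We use corestriction, a standard device in the study of relative Brauer groups (cf. [FSS]). Put $F=L^H$ and $F_0=L^{\Delta_0}$, and let $w,w_0$ be their places below $\tilde w$. Both completions equal $E^{\Delta_0}$.

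By weak approximation, choose $b\in F_0$ that is a uniformiser at $w_0$ and a local $p$-th power at the other places of $F_0$ above $w$. Let $\alpha\in\operatorname{Br}(F_0)$ be the class of a cyclic algebra defined by $L/F_0$ and $b$. Put $\beta=\operatorname{cor}_{F_0/F}\alpha$.

The restriction of $\beta$ to $L$ is a sum of conjugates of the restriction of $\alpha$, so it is zero. The localisation of $\beta$ at $w$ is the sum of the local corestrictions of $\alpha$. By the choice of $b$, it equals $\alpha_{w_0}$. This class is non-zero, since a uniformiser is not a norm from the unramified extension $E/E^{\Delta_0}$. The division algebra $D$ in the class $\beta$ therefore has degree at least $2$ and satisfies (A1). ∎

**Example 5.1.** Over ℚ, take any Galois extension $L$ with group $S_{600}$, and let $H=A_7$ act on seven letters. By Chebotarev's theorem, $F=L^H$ has two primes, unramified in $L$, whose Frobenius elements have order $2$. The quaternion algebra ramified exactly at these two primes is split by $L$. This datum is admissible, since $7/600<1/85$.

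### 5.3. Solution of the problem

**Theorem 5.1.** *Let $k$ be a finite extension of $\mathbb Q_p$, or a Hilbertian field of characteristic zero with a discrete valuation whose residue field is not separably closed. Then there are unbreakable Lie algebras over $k$ that are perfect, have trivial centre, and have arbitrarily large dimension. They cannot be assembled from lieons.*

*Moreover, there is no finite list of Lie algebras such that every Lie algebra over $k$ is assembled from direct sums of a member of the list and an abelian algebra.*

*Proof.* The algebras are given by Theorem 4.1 and Propositions 5.1 and 5.2. Each of them occurs, up to isomorphism, as an end term of every one of its disassemblings. Being perfect, it is not a lieon. Having trivial centre, it would have to belong to the list. ∎

By a *function field* we mean a finitely generated transcendental extension of some field $k_0$.

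**Theorem 5.2.** *Let $k$ be a number field, a local field or a function field, of characteristic zero. The following are equivalent:*

1. *every Lie algebra over $k$ can be completely disassembled;*
2. *every Lie algebra over $k$ of dimension $n\ge2$ can be completely disassembled in at most $3\lceil\log_2n\rceil+5$ steps;*
3. *$k=\mathbb R$, or $k$ has dimension $\le1$.*

*Proof.* Theorem 3.2 gives (3) ⇒ (2), and (2) ⇒ (1) is clear. Assume (1). Theorem 5.1 excludes number fields and $p$-adic fields, while ℝ and ℂ satisfy (3).

Let $k$ be a function field over $k_0$. By Theorem 5.1, all its discrete valuations have separably closed residue fields. If the transcendence degree were at least $2$, a prime divisor would give a residue field that is again a function field, and so is not separably closed. Hence $k$ is the function field of a smooth projective curve, and all closed points of this curve have algebraically closed residue fields.

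By the Artin–Schreier theorem, $k_0$ is algebraically closed or real closed. In the first case $k$ has dimension $\le1$ by Tsen's theorem. In the second case the curve has no $k_0$-point, so $k$ cannot be ordered, by the Artin–Lang theorem. Then $k$ has the same cohomological dimension as $k(\sqrt{-1})$ [Se, II.4.1], and Tsen's theorem applies to the latter field. ∎

## 6. Some open problems

**Bounded length.** Vinogradov also asked whether the number of steps is bounded by an absolute constant. Theorem 3.2 does not settle this. Its proof reduces the question over ℂ to solvable algebras.

**Small unbreakable algebras.** Our examples have very large dimension and a non-zero radical. What is the least dimension of a Lie algebra over ℚ that cannot be completely disassembled? Can such an algebra be simple?

**Finite fields.** The gradings used in Theorem 3.1 need not be defined over a finite field. We do not know whether that theorem holds there.
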